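\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A proof by hand of the uniqueness of the distance-regular graph
with intersection array $\{32,27,8,1;1,4,27,32\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soicher showed by computer that the Goethals--Seidel graph $\Delta$, the
strongly regular graph with parameters $(105,32,4,12)$, has exactly one
distance-regular antipodal triple cover, and hence that the array
$\{32,27,8,1;1,4,27,32\}$ belongs to exactly one distance-regular graph.
We give a short proof that can be checked by hand. It views $\Delta$ as a
graph on the flags of $\mathrm{PG}(2,4)$, determines the cover around each
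point of the plane, and shows that the pieces fit together in only one
way, up to isomorphism.

\bigskip
[Keywords: distance-regular graph; antipodal cover; Goethals--Seidel
graph; projective plane]
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a connected graph of diameter $d$. Suppose that for any
vertices $x,y$, at distance $i$ say, the numbers $b_i$ and $c_i$ of
neighbours of $y$ at distances $i+1$ and $i-1$ from $x$ depend on $i$
alone. Then $\Gamma$ is \textit{distance-regular}, and
$\{b_0,\ldots,b_{d-1};c_1,\ldots,c_d\}$ is its \textit{intersection array}.
A basic question of the subject (see \cite{BCN89,vDKT}) is which arrays
determine their graph.

We consider the array
\begin{equation}\label{array}
\{32,27,8,1;1,4,27,32\}.
\end{equation}
Soicher \cite{So93} found a graph with this array, a triple cover of the
Goethals--Seidel graph $\Delta$ \cite{GS70}, and later proved it unique
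\cite{So17}. That proof, the only one we know, is a machine computation
with the fundamental group of $\Delta$. To exclude triple covers with
monodromy group $S_3$, it generates all $2^{16}-1$ connected double covers
of $\Delta$, sorts them into isomorphism classes, and computes their
abelianised fundamental groups. The cyclic triple covers are then built
and tested.

Our purpose is to prove existence and uniqueness without machine
computation. We quote just two results, which are also the starting point
of \cite{So17}.
\begin{itemize}
\item A distance-regular graph with array (\ref{array}) is antipodal, with
classes of size $3$. Two classes are joined by a perfect matching or by no
edges, and the resulting graph on the classes is distance-regular with
array $\{32,27;1,12\}$ (\cite{Ga74}, \cite[Proposition~4.2.2]{BCN89}).
\item Up to isomorphism, $\Delta$ is the only distance-regular graph with
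array $\{32,27;1,12\}$ (\cite{Co06,DC08}).
\end{itemize}
Section~2 describes $\Delta$ on the flags of $\mathrm{PG}(2,4)$ and
constructs a cover $\Lambda$ with array (\ref{array}). In Section~3 an
eigenvalue argument leads to a counting identity, which determines any
such cover around a point of the plane. In Section~4 we glue the local
isomorphisms with $\Lambda$. We do not treat the other covers classified in
\cite{So17}, apart from a closing remark.

Several ingredients are known. The flag description of $\Delta$ is
standard (see \cite{BvM22}). Bishnoi and De Bruyn \cite{BDB}, using a
computer, identified Soicher's graph with a graph on the $315$ non-trivial
elations of the plane, and the vertices of $\Lambda$ are these elations in
another notation. The quadratic equation in the proof of
Lemma~\ref{balance} is a usual tool for covers \cite{GH92,GLS}. That lemma
exploits equality in Terwilliger's bound on local eigenvalues
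\cite[Theorem~4.4.3]{BCN89}, an idea familiar from the theory of tight
graphs \cite{JKT00}. We prove what we need directly.

Graphs are finite and simple, and maps are composed from right to left.
We write $\Z_3$ for the integers modulo $3$, and recall that its even
permutations are its translations.

\section{Flags and covers}

A \textit{flag} of $\mathrm{PG}(2,4)$ is a pair $(p,L)$ consisting of a
point $p$ and a line $L$ through it. For distinct points $p,q$, we write
$[p,q]$ for the flag $(p,pq)$. Draw an arc
\[ [p,q]\to[q,r]\qquad\mbox{whenever $p,q,r$ are not collinear,} \]
and let $\Delta$ be the underlying undirected graph. Each flag has $16$
out-neighbours and $16$ in-neighbours. No two out-neighbours are adjacent,
nor are two in-neighbours. So the triangles of $\Delta$ are the directed
cycles $[p,q]\to[q,r]\to[r,p]\to[p,q]$, and each edge lies in four of them.
Two distinct non-adjacent flags have twelve common neighbours, as follows.
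\begin{itemize}
\item[(a)] Flags $(r,N)$ and $(r,N')$ have the common in-neighbours $[s,r]$,
for $s\notin N\cup N'$.
\item[(b)] Dually, flags with the same line have twelve common
out-neighbours.
\item[(c)] Otherwise the flags are $X=[p,r]$ and $Y=[q,r]$ with $p,q,r$ not
collinear, and we call them \textit{opposite}. They have three common
out-neighbours $(r,N)$ and three common in-neighbours $(s,pq)$. There are
three paths $X\to[s,q]\to Y$, for $s\in pr\setminus\{p,r\}$, and likewise
three directed paths of length two from $Y$ to $X$.
\end{itemize}
Thus $\Delta$ has array $\{32,27;1,12\}$, and is the Goethals--Seidel graph.

A \textit{triple cover} of $\Delta$ has a \textit{fibre} of three vertices
over each flag, a perfect matching between the fibres over each edge, and
no other edges. As in \cite{So17}, we also require that each triangle of
$\Delta$ lifts to three disjoint triangles. We direct the edges of a cover
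as in $\Delta$.

\begin{lem}\label{cover}
The distance-regular graphs with array $(\ref{array})$ are, up to
isomorphism, the triple covers of $\Delta$ in which
\begin{itemize}
\item[$(*)$] any two vertices over distinct non-adjacent flags have exactly
four common neighbours.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma$ have array (\ref{array}). The quoted results give the fibres
and matchings over $\Delta$. Triangles lift, since an edge lies in four
triangles in both graphs. From a vertex $x$ there are twelve paths of
length two to the fibre over a given non-adjacent flag. Each of the three
vertices of that fibre ends $0$ or $c_2=4$ of them, which gives $(*)$.

Conversely, assume $(*)$, and let $x$ lie over $X$. The vertices at
distances $1,2,3,4$ from $x$ are, respectively, its neighbours, the vertices
over flags at distance two from $X$, the other vertices over neighbours of
$X$, and the other vertices over $X$. Since triangles lift,
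$b_1=c_3=27$, $b_3=1$ and $c_4=32$, while $(*)$ gives $c_2=4$ and
$b_2=12-4$.
\end{proof}

Let the plane come from $V=\F_4^3$, and write $v\wedge w$ for the linear
form $\det(v,w,\cdot)$. The vertices of $\Lambda$ are the non-zero tensors
$v\otimes\varphi\in V\otimes V^*$ with $\varphi(v)=0$. Such a vertex lies
over the flag $(\langle v\rangle,\ker\varphi)$, and
\begin{equation}\label{model}
v\otimes\varphi\to w\otimes\psi
\quad\Longleftrightarrow\quad \varphi=\psi(v)\,v\wedge w .
\end{equation}
This is well defined because $a^2=a^{-1}$ in $\F_4^*$. It gives a perfect
matching over each arc of $\Delta$, and no other edges. The scalars
$\F_4^*$ are automorphisms of $\Lambda$, and induce the three even
permutations of each fibre.

\begin{prop}\label{exists}
The graph $\Lambda$ is a triple cover of $\Delta$ satisfying $(*)$.
\end{prop}

\begin{proof}
For a basis $u,v,w$ with determinant $D$, we have
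$u\otimes a(u\wedge v)\to v\otimes b(v\wedge w)$ exactly when $a=bD$. As
$D^3=1$, triangles lift. We check $(*)$ in the three cases above, with $b$
ranging over $\F_4^*$.

(a) The vertices $w\otimes\psi$ and $w\otimes\psi'$ have a common neighbour
over $[\langle v\rangle,\langle w\rangle]$ exactly when $\psi(v)=\psi'(v)$.
This holds for four points $\langle v\rangle\ne\langle w\rangle$.

(b) A vertex $(v+bv')\otimes\psi$ has $\psi(v)=b\psi(v')$. It is adjacent to
$v\otimes\varphi$ and $v'\otimes\varphi$ exactly when
$\varphi=b^2\psi(v')\,v\wedge v'=\psi(v')\,v\wedge v'$. So $b=1$ and $\psi$
is prescribed on $\langle v,v'\rangle$, which leaves four choices.

(c) Take $v\otimes\varphi$ and $v'\otimes\varphi'$ over opposite flags, and
let $u$ span $\ker\varphi\cap\ker\varphi'$. For a common out-neighbour
$u\otimes\psi$, the form $\psi$ is prescribed on the basis $u,v,v'$. A
common in-neighbour $(v+bv')\otimes\psi$ exists exactly when
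$b^2\varphi(v')=\varphi'(v)$. A path
$v\otimes\varphi\to(u+bv)\otimes\psi\to v'\otimes\varphi'$ exists exactly
when $\varphi=b\,\varphi'(v)\det(u,v',v)\,v\wedge u$, and similarly in the
other direction. Each of the four kinds therefore occurs once.
\end{proof}

\section{Stars and covers}

In this section $\Gamma$ is any triple cover of $\Delta$ satisfying $(*)$.
For vertices $x,y$, let $O(x,y)$ be the number of common out-neighbours,
and $P(x,y)$ the number of paths $x\to w\to y$.

\begin{lem}\label{balance}
If $x$ and $y$ lie over opposite flags, then $O(x,y)+P(x,y)=2$. In
particular, $P(x,y)=P(y,x)$.
\end{lem}

\begin{proof}
Let $A$ be the adjacency matrix of $\Gamma$, and $W$ the $A$-invariant space
of real functions on the vertices that sum to zero on each fibre. By $(*)$
and the lifting of triangles, $A^2=32I+4A$ on $W$. The eigenvalues of $A$
on $W$ thus lie in $\{8,-4\}$, and $A+4I$ is positive semidefinite on $W$.

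Let $x_1,x_2,x_3$ be the fibre of $x$. Let $f_i$ be $1$ on the
out-neighbours of $x_i$, $-1$ on its in-neighbours, and $0$ elsewhere. For
$i\ne j$, put $f=f_i-f_j\in W$. The support of $f$ induces a $4$-regular
graph, and $f$ takes opposite values on the ends of each of its edges,
because triangles are directed cycles. Hence $f^{\top}(A+4I)f=0$, and so
$Af=-4f$. As $f(y)=0$, the number $(Af_i)(y)$ is independent of $i$. By (c),
these three numbers have sum $6-6$, so they vanish. Thus exactly two of
the four common neighbours of $x$ and $y$ are out-neighbours of $x$, which
is the first claim. The second follows since $O$ is symmetric.
\end{proof}

Fix a point $r$. For a point $p\ne r$ let $R_p$ be the fibre over $[p,r]$,
and for a line $N$ through $r$ let $C_N$ be the fibre over $(r,N)$. The
subgraph induced on all these fibres is the \textit{star} of $\Gamma$ at
$r$. It consists of a matching from $R_p$ to $C_N$ for each $p\notin N$.
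For a line $m$ missing $r$, let $H_m$ be the subgraph induced on the five
fibres $R_p$ with $p\in m$ and the five fibres $C_N$. We write
$\mu(\cdot,\cdot)$ for the number of common neighbours in $H_m$.

\begin{lem}\label{identity}
Let $p,q$ be distinct points of $m$. Suppose that $x\in R_p$, $y\in R_q$,
$x'\in C_{rq}$ and $y'\in C_{rp}$, with $x\to x'$ and $y\to y'$. Then
\[ \mu(x,y)+\mu(x',y')=2. \]
\end{lem}

\begin{proof}
We have $\mu(x,y)=O(x,y)$, so it suffices to show that
$\mu(x',y')=P(x,y)$. Complete a triangle $x\to x'\to x''\to x$ with $x''$
over $[q,p]$. Then $x''$ and $y'$ lie over opposite flags.

Let $w$ lie over $[s,q]$, where $s\in pr\setminus\{p,r\}$. Since triangles
lift, $x\to w$ is equivalent to $w\to x''$, and $w\to y$ is equivalent to
$y'\to w$. So $P(x,y)=P(y',x'')$, which equals $P(x'',y')$ by
Lemma~\ref{balance}. Now let $w$ lie over $[s,r]$, where
$s\in m\setminus\{p,q\}$. Then $x''\to w$ is equivalent to $w\to x'$, and
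so $P(x'',y')=\mu(x',y')$.
\end{proof}

The next lemma is the local reason why $S_3$ does not occur as a monodromy
group.

\begin{lem}\label{even}
Each fibre of $H_m$ can be labelled by $\Z_3$ so that all the matchings of
$H_m$ are translations.
\end{lem}

\begin{proof}
Call the points of $m$ $0,\ldots,4$, and write $C_i$ for $C_{ri}$. Label
$R_0$ and $C_0$ arbitrarily. For $i\ne0$, copy the labels along the
matchings from $R_0$ to $C_i$ and from $C_0$ to $R_i$. For distinct
$i,j\ne0$, the matching from $R_i$ to $C_j$ is now a permutation $\pi_{ij}$
of $\Z_3$. It suffices to show that these all have the same sign, for if
they are odd we can negate the labels of $C_0,R_1,\ldots,R_4$.

Identify permutations with their matrices, and let $J$ be the all-ones
matrix. Lemma~\ref{identity}, applied to $x\in R_0$ and $y\in R_i$, says that
\[ \sum_{j\ne0,i}(\pi_{ij}+\pi_{ji})=2J\qquad(i=1,2,3,4). \]
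Adding the first three equations and subtracting the last, we find that
\[ \pi_{12}+\pi_{21}+\pi_{13}+\pi_{31}+\pi_{23}+\pi_{32}=2J. \]
Any even and any odd permutation of $\Z_3$ share a matrix entry that no
third permutation has, so their multiplicities among these six add up to
$2$. Hence the six have the same sign, or they are all of $S_3$. If we
exclude the latter, the same holds for any three non-zero indices and we
are done.

So suppose they are all of $S_3$. As exactly three are even, we may assume
that $\sgn\pi_{12}\ne\sgn\pi_{21}$. We claim that this implies
\begin{equation}\label{signs}
\sgn\pi_{31}=\sgn\pi_{32}\ne\sgn\pi_{13}=\sgn\pi_{23}.
\end{equation}
Indeed, $\pi_{12}(b)=\pi_{21}(b)=a$ for some $a,b$. Apply
Lemma~\ref{identity} to the vertices $x\in R_1$, $y\in R_2$ labelled $b$, so
that $x'$ and $y'$ are labelled $a$. The pair $x,y$ has a common neighbour
in $C_0$, and $x',y'$ has one in $R_0$, so neither pair has another. Thus
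\[ \pi_{13}(b)\ne\pi_{23}(b)\qquad\mbox{and}\qquad
\pi_{31}^{-1}(a)\ne\pi_{32}^{-1}(a). \]
Now $\pi_{13},\pi_{23},\pi_{31},\pi_{32}$ are the four permutations not
sending $b$ to $a$. Each possible image of $b$ occurs twice among them, so
$\pi_{31}(b)\ne\pi_{32}(b)$ too. If $\pi_{31}$ and $\pi_{32}$ both sent $b'$
to $a'$, then $b'\ne b$ and $a'\ne a$, and both would send $b$ to the
element other than $a$ and $a'$. So they agree nowhere, and therefore have
the same sign. Exactly two of the four are even, and (\ref{signs}) follows.

By (\ref{signs}), the claim applies equally with $\{1,3\}$ or $\{2,3\}$ in
the role of $\{1,2\}$. This gives $\sgn\pi_{12}=\sgn\pi_{32}$ and
$\sgn\pi_{21}=\sgn\pi_{31}$. Hence $\sgn\pi_{12}=\sgn\pi_{21}$, a
contradiction.
\end{proof}

\begin{prop}\label{star}
Let $N_0,\ldots,N_4$ be the lines through $r$, in any order. The fibres of
the star at $r$ can be labelled by $\Z_3$ so that, for
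$s\in N_i\setminus\{r\}$ and $j\ne i$, the matching from $R_s$ to $C_{N_j}$
is translation by $c_{ij}$, where
\[ (c_{ij})=\begin{pmatrix}
\cdot&0&0&0&0\\ 0&\cdot&0&1&2\\ 0&0&\cdot&2&1\\ 0&1&2&\cdot&0\\ 0&2&1&0&\cdot
\end{pmatrix}. \]
For any two columns, the three differences $c_{ij}-c_{ik}$ $(i\ne j,k)$ are
distinct.
\end{prop}

\begin{proof}
Label the fibres $C_N$ by applying Lemma~\ref{even} to one line $m$. Let
$N,N'$ be distinct lines through $r$, and for $s\notin N\cup N'$ let
$\tau_s:C_N\to C_{N'}$ be the bijection through $R_s$. Choose $s'\in m$ on
none of $N,N',rs$. Then $\tau_{s'}$ is a translation, and
$\tau_{s'}^{-1}\tau_s$ is even by Lemma~\ref{even} for the line $ss'$. So
$\tau_s$ is a translation. We can therefore label each $R_s$ so that every
matching $R_s\to C_N$ is a translation, by $c(s,N)$ say.

Fix $N,N'$ again, and put $g(s)=c(s,N)-c(s,N')$. Let
$p\in N\setminus\{r\}$ and $q\in N'\setminus\{r\}$. Lemma~\ref{identity}
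says that the six elements
\[ c(p,rs)-c(q,rs),\qquad g(s)+c(p,N')-c(q,N)
\qquad(s\in pq\setminus\{p,q\}) \]
take each value in $\Z_3$ twice. Their sum is then zero. The term
$c(p,N')-c(q,N)$ occurs three times and drops out, leaving
\[ \sum_{s\in pq\setminus\{p,q\}}g(s)=u(q)-u(p),\qquad\mbox{where }
u(p)=\sum_{M\ni r,\ M\ne N,N'}c(p,M). \]
Add these equations over the four lines $pq$ through a point
$s\notin N\cup N'$. We obtain
\[ 4g(s)+\sum_{t\notin N\cup N'\cup rs}g(t)
=\sum_{q\in N'\setminus\{r\}}u(q)-\sum_{p\in N\setminus\{r\}}u(p), \]
so $g(s)$ depends only on the line $rs$. This holds for all $N,N'$. After
translating the labels of each $R_s$, we therefore have $c(s,N_j)=c_{ij}$
for all $s\in N_i\setminus\{r\}$ and some matrix $(c_{ij})$. By (a) and
$(*)$, the function $g$ takes each value four times, which is the last
assertion of the proposition.

Further translations make row $0$ and column $0$ zero. Comparison with
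column $0$ shows that the other three entries of each column $j\ne0$ are
distinct, and so have sum zero. For distinct $j,k\ne0$ we then get
$0=\sum_{i\ne j,k}(c_{ij}-c_{ik})=c_{jk}-c_{kj}$. The matrix is thus
symmetric, and $c_{12}=c_{34}$, $c_{13}=c_{24}$, $c_{14}=c_{23}$ are the
three elements of $\Z_3$. We can negate these by negating all labels. We
can add a constant to them by adding it to the labels of the $C_{N_j}$ with
$j\ne0$ and of the $R_s$ with $s\in N_0$. So we can make them $0,1,2$.
\end{proof}

\section{On the distance-regular antipodal triple covers of $\Delta$}

A closed walk in $\Delta$ lifts to a cover, and so permutes the fibre over
its first vertex. We call this permutation its \textit{holonomy}.

\begin{theorem}\label{main}
Every triple cover $\Gamma$ of $\Delta$ satisfying $(*)$ is isomorphic to
$\Lambda$, by an isomorphism taking fibres to fibres.
\end{theorem}

\begin{proof}
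By Propositions~\ref{exists} and~\ref{star}, for each point $r$ there is an
isomorphism $\theta_r$ from the star of $\Lambda$ at $r$ to that of
$\Gamma$, taking each fibre to the fibre over the same flag. Identify the
vertex sets of $\Lambda$ and $\Gamma$, using $\theta_p$ over the flags with
point $p$. The fibre over $[p,r]$ lies in the stars at both $p$ and $r$,
and we let $\varepsilon(p,r)$ be its permutation $\theta_r^{-1}\theta_p$. If
$\lambda$ and $\gamma$ are the matchings of $\Lambda$ and $\Gamma$ over an
arc $[p,r]\to(r,M)$, then
\begin{equation}\label{defect}
\gamma=\lambda\,\varepsilon(p,r).
\end{equation}

We first show that every $\varepsilon(r,s)$ is even. Let $s,t,p,q$ be
distinct points of a line $m$, let $r\notin m$, and consider the closed walks
\begin{align*}
\omega&:\quad [r,s]\leftarrow[p,r]\to[r,t]\leftarrow[q,r]\to[r,s],\\
\omega'&:\quad (s,m)\to[p,r]\leftarrow(t,m)\to[q,r]\leftarrow(s,m).
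\end{align*}
The walk $\omega$ lies in the star at $r$, so it has the same holonomy $h$
in $\Lambda$ and $\Gamma$. By Proposition~\ref{star}, $h$ has order $3$, and
so is a scalar other than $1$. The four triangles
$[a,r]\to[r,b]\to(b,m)\to[a,r]$, with $a\in\{p,q\}$ and $b\in\{s,t\}$, lift
to both covers. Hence the holonomy of $\omega'$ is that of $\omega$,
carried along the arc $[r,s]\to(s,m)$. By (\ref{defect}), it is $h$ in
$\Lambda$ and $h^{\sgn\varepsilon(r,s)}$ in $\Gamma$.

On the other hand, $s$ and $t$ lie on the same line through $p$. So
Proposition~\ref{star}, at the point $p$, shows that in either cover the
bijection along $(s,m)\to(p,N)\leftarrow(t,m)$ is independent of $N$. The
same is true at $q$. Thus neither holonomy of $\omega'$ depends on $r$, and
$\sgn\varepsilon(r,s)$ is the same for all $r\notin m$. Any two points other
than $s$ are missed by some line $m$ through $s$, so this sign is a
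function $\sigma(s)$ of $s$ alone. Since triangles lift,
$\sigma(p)\sigma(q)\sigma(r)=1$ for all non-collinear $p,q,r$. Varying $p$
off the line $qr$ shows that $\sigma$ is constant, and then $\sigma=1$.

Each $\varepsilon(p,q)$ is therefore a scalar. Write it as $\zeta^{e(p,q)}$,
where $\zeta$ generates $\F_4^*$ and $e(p,q)\in\Z_3$. Lifting triangles gives
\begin{equation}\label{cocycle}
e(p,q)+e(q,r)+e(r,p)=0\qquad\mbox{for non-collinear $p,q,r$.}
\end{equation}
As $2$ is invertible in $\Z_3$, we can write $e=\alpha+\beta$ with $\alpha$
antisymmetric and $\beta$ symmetric, and both satisfy (\ref{cocycle}). Let
$p,q,t$ be distinct points of a line missing $r$. The equations for the
triples $pqr$, $qtr$ and $tpr$ give
\[ \alpha(p,q)+\alpha(q,t)+\alpha(t,p)=0,\qquad
2\beta(p,r)=\beta(q,t)-\beta(p,q)-\beta(p,t). \]
So $\alpha$ satisfies (\ref{cocycle}) for collinear triples too. Fixing a
point $o$, and putting $f(o)=0$ and $f(p)=\alpha(o,p)$, we get
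$\alpha(p,q)=f(q)-f(p)$. The second equation shows that $\beta(p,r)$ is the
same for all $r$ off a given line through $p$. Hence it depends only on
$p$, and by symmetry it is a constant $k$.

Now rename each vertex $x$ of $\Gamma$ over a flag with point $p$ as
$\zeta^{-f(p)}x$. Then (\ref{defect}) becomes $\gamma=\zeta^k\lambda$ over
every arc. This says that $\Gamma$ is the graph defined by (\ref{model})
with $\zeta^{-k}\det$ in place of $\det$. Any linear map of $V$ with
determinant $\zeta^k$ therefore induces an isomorphism from $\Lambda$ to
$\Gamma$, and it takes fibres to fibres.
\end{proof}

Lemma~\ref{cover}, Proposition~\ref{exists} and Theorem~\ref{main} together
give Soicher's theorem.

\begin{cor}
There is a distance-regular graph with intersection array
$\{32,27,8,1;1,4,27,32\}$, and any two such graphs are isomorphic.
\end{cor}

We remark that the proof of Lemma~\ref{balance} works for fibres of any size
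greater than one, and shows that $c_2$ is even in every distance-regular
antipodal cover of $\Delta$ of diameter four. This recovers another
computer result of \cite{So17}, that the array $\{32,27,9,1;1,3,27,32\}$
belongs to no graph.

\end{document}
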